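# Beyond light and heavy tails: a deterministic FPTAS for the ruin probability of a random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that approximates, to relative error $\epsilon$, the probability $\psi$ that a random walk exceeds a level $u$ within $N$ steps, where $N$ may be infinite. This quantity is the ruin probability of the renewal risk model and the waiting time tail of the GI/G/1 queue. The running time is polynomial in $1/\epsilon$ and in the logarithms of $u$, of $1/\psi$, and of the horizon (of the inverse drift, if $N=\infty$). The step distribution is given by oracles for its tail and integrated tail. It may be any integer-valued law or any law with bounded density, subject to a moment bound.

Earlier efficient algorithms for the problem are randomized, and each analysis applies to a particular class of tails. For power-law tails, we reduce the work for the GI/G/1 queue from linear to polylogarithmic in $u$. We also show that in the oracle model neither the second oracle nor the dependence on $\log(1/\psi)$ can be removed.

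## 1 Introduction

A random walk is the sequence of partial sums $S_0=0$, $S_n=X_1+\dots+X_n$ of independent copies of a real random variable (r.v.) $X$. The *ruin problem* is to determine
$$
\psi_N(u)=\Pr\Big(\sup_{0\le n\le N}S_n>u\Big) \tag{RUIN}
$$
for a level $u\ge 0$ and a horizon $N\in\{1,2,\dots,\infty\}$. It goes back to Lundberg and Cramér and is a basic computational problem of risk theory and queueing [1]. The probabilities of interest are small, so the error must be measured in relative terms.

Write $x^+=\max\{x,0\}$. A classical identity expresses (RUIN) through the distributions of the partial sums.

**Theorem 1.1 (Spitzer [20]).** *For every finite $N\ge1$ and every real $u$,*
$$
\psi_N(u)=\sum_{j\ge1}\ \sum_{\substack{\ell_1,\dots,\ell_j\ge1\\ \ell_1+\dots+\ell_j=N}}\frac{1}{j!\,\ell_1\cdots\ell_j}\,\Pr\big(S_{\ell_1}^++\dots+S_{\ell_j}^+>u\big), \tag{1}
$$
*where $S_{\ell_1},\dots,S_{\ell_j}$ are taken from independent copies of the walk.*

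This identity does not give an efficient algorithm. It has $2^{N-1}$ terms, and each term involves a convolution of $N$ distributions. Even the number $N$ is exponential in its binary length. When $N=\infty$, the number of steps that matter grows with $u$ and with the inverse of the drift.

This paper gives a fully polynomial-time approximation scheme (FPTAS) for (RUIN). By this we mean a deterministic algorithm that returns $\psi_N(u)$ within a factor $1\pm\epsilon$, in time polynomial in $1/\epsilon$, the binary input size, and $\log(1/\psi_N(u))$. The last quantity is the number of leading zeros of the answer. We make no assumption on the shape of the tail of $X$.

**Organization of the paper.** Sect. 2 contains definitions, assumptions and an application. Sect. 3 gives lower bounds. Sect. 4 constructs small approximations of measures on the line and in the plane. Sect. 5 approximates sums with exponentially many terms. Sect. 6 assembles the scheme, and Sect. 7 concludes. The remainder of this section reviews earlier work, states the main result and outlines the proof.

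### 1.1 Relevance to existing literature

The main approach to (RUIN) with relative error is rare-event simulation. Siegmund [19] gave an estimator with bounded relative variance for light tails, using a positive root of $\mathbb Ee^{\theta X}=1$. For heavy tails there is no such root. The estimators of [2,3] treat regularly varying and Weibull-type tails in the M/G/1 queue, where the ladder height distribution is explicit. Blanchet and Glynn [6] treat the GI/G/1 queue for the subexponential class $\mathcal S^*$. Murthy, Juneja and Blanchet [18] obtain total work $O(u)$ for regularly varying steps, including steps of infinite variance.

These guarantees hold for a fixed distribution from a prescribed class as $u\to\infty$. Asymptotic formulas are restricted in a similar way, and their form changes between heavy traffic and large deviations [9]. This literature leaves open whether a single algorithm can be efficient across step distributions, uniformly in the level, the horizon and the drift. We answer this question affirmatively, without using randomization.

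Distribution-free schemes are known for a sum of explicitly listed r.v.s. Li and Shi [17] derive one from the FPTAS for counting knapsack solutions [12]; see [7,15] for recent faster knapsack counting algorithms. Halman and Nannicini [14, Prop. 5.1] obtain one by alternating convolution with compression to a $K$-approximation set, a notion introduced in [13]. Our routine Convolve follows their procedure. All these schemes take time at least linear in the number of summands, and they concern the sum rather than the running maximum.

The continuous-time form of (1), known as stick-breaking, is used to simulate extrema of Lévy processes in [11]. It is combined in [10] with the Gaussian approximation of small jumps of [4]. Wang and Rhee [21] use both tools for rare events of regularly varying Lévy processes. We use discrete versions of the same two tools. Our task is to control their *relative* error for an arbitrary law, including atoms at the level $u$, and to evaluate the resulting sum deterministically.

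### 1.2 Our contribution

The main result is the following. The conditions and the input size $L$ are defined in Sect. 2.2.

**Theorem 1.2.** *Suppose that Conditions 1–3 hold, $u\ge0$ is rational and $\psi_N(u)>0$. There is a deterministic algorithm that, given $\epsilon\in(0,1)$, returns $\hat\psi$ with $|\hat\psi-\psi_N(u)|\le\epsilon\,\psi_N(u)$, in time polynomial in $L$, $1/\epsilon$ and $\log(1/\psi_N(u))$.*

It improves on earlier work in three respects.

1. One algorithm, with one polynomial time bound, handles light tails, heavy tails and tails that belong to no standard class.
2. The horizon and the inverse drift enter only through their logarithms.
3. Since $\psi_N(u)\ge\Pr(X>u)$, the time is polylogarithmic in $u$ for regularly varying and lognormal tails.

For exponential tails, $\log(1/\psi_\infty(u))$ is of order $u$, so our bound is polynomial in $u$. Theorem 3.1 shows that a polynomial dependence on $\log(1/\psi)$ is unavoidable in our model. Theorem 6.2 removes Condition 3 at the price of an exponentially small change of level.

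### 1.3 Techniques used

We first show that, for all $\ell$ in a window $[n,(1+\omega)n]$, the law of $S_\ell$ is close to one short list of atoms translated by $m\ell$. Here $1/\omega$ is polynomial. To this end we cut the step law at two quantiles, so that only polynomially many steps fall outside them. These outer steps are convolved explicitly, and the inner steps are replaced by a Gaussian. If the inner variance is large, Cramér's theorem justifies the replacement. If it is small, the outer steps make the replacement harmless. This decomposition comes from Kolmogorov's uniform limit theorem [16], which concerns additive error.

We then sum (1) by dynamic programming. Translation by $m\ell$ forces us to track time as well as height, so the state is two-dimensional. General monotone functions of two variables have no small approximations, even when they are convex [14, Sect. 3.1]. However, once a long part in (1) is singled out, ruin becomes the event that *at least one* of two sums exceeds $u$. Probabilities of such unions do have small relative approximations.

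## 2 Preliminaries

### 2.1 Definitions

A *measure* is a Borel measure $\mu$ on $\mathbb R^d$, $d\in\{1,2\}$, of total mass $|\mu|\le1$. We write $*$ for convolution and $\mathbf 1$ for the all-ones vector. The *exceedance function* of $\mu$ is
$$
\bar\mu(a)=\mu\{y: y_i>a_i\text{ for some }i\}.
$$
A measure is *explicit* if it is given as a finite list of rational atoms with rational masses. It is *accessible* if it is supported in a known box $[-A,A]^d$, with $A$ an integer, and $\bar\mu$ can be evaluated at rational points to $b$ binary places in polynomial time. Explicit measures are accessible. The standard normal tail is denoted by $\bar\Phi$.

Two rational parameters $\delta,\zeta\in(0,1/2]$ remain fixed until Sect. 6.2. Our routines run in time polynomial in $1/\delta$ and $\log(1/\zeta)$.

**Definition 2.1.** For $t\ge0$, we write $\mu\approx_t\nu$ if
$$
\bar\mu(a+t\zeta\mathbf 1)\le e^{t\delta}\big(\bar\nu(a)+t\zeta\big)\qquad\text{for all }a\in\mathbb R^d,
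$$
and the same holds with $\mu$ and $\nu$ exchanged. For r.v.s, the notation refers to their laws.

**Proposition 2.2 (Calculus of approximations).**

1. *If $\mu\approx_s\nu$ and $\nu\approx_t\rho$, then $\mu\approx_{s+t}\rho$.*
2. *If $\mu_i\approx_t\nu_i$ for all $i$ and $\sum_i|\rho_i|\le1$, then $\sum_i\mu_i*\rho_i\approx_t\sum_i\nu_i*\rho_i$. This includes mixtures and translations.*
3. *Each of the following implies $\mu\approx_t\nu$:*
   - *(a) $\nu\le\mu$ and $|\mu|-|\nu|\le t\zeta$;*
   - *(b) $e^{-t\delta}\mu\le\nu\le e^{t\delta}\mu$;*
   - *(c) $\mu,\nu$ are the laws of $Y,Y'$, and $\Pr(\|Y-Y'\|_\infty>t\zeta)\le t\zeta$.*
4. *For measures on $\mathbb R$ and any $z\in\mathbb R$, the relation $\approx_t$ is preserved by taking images under $y\mapsto(y^+,y^+-z)$, and under $y\mapsto(0,y+z)$.*

*Proof.* Rules 1 and 3 follow by substitution in the definition. Rule 2 follows from $\overline{\mu*\rho}(a)=\int\bar\mu(a-y)\,\rho(dy)$.

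For rule 4, let $\mu\approx_t\nu$. Sending $a\to-\infty$ gives $|\mu|\le e^{t\delta}(|\nu|+t\zeta)$. Put $b=\min\{a_1,a_2+z\}$. The exceedance function of the first image of $\nu$ at $(a_1,a_2)$ is $\bar\nu(b)$ if $b\ge0$, and $|\nu|$ otherwise. In the first case we apply the definition at $b$, and in the second case the inequality between total masses. For the second image the value is $\bar\nu(a_2-z)$ if $a_1\ge0$, and $|\nu|$ otherwise, so the same argument applies. ∎

### 2.2 Assumptions

The step is presented as a sum $X=X^{(1)}+\dots+X^{(r)}$ of independent components. The input also contains $N$, $u$, and integers $U\ge2$ and $\kappa\ge1$.

**Condition 1 (Oracles).** For each component, the tail $G(x)=\Pr(X^{(i)}>x)$ and the integrated tail $H(x)=\int_0^xG(y)\,dy$ can be evaluated at any rational $x$ with error at most $2^{-b}$, in time polynomial in $b$ and the binary length of $x$.

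**Condition 2 (Moments).** One of the following holds.

- (i) $N<\infty$, and $\mathbb E|X^{(i)}|^{1/\kappa}\le U$ for all $i$.
- (ii) $N=\infty$, $\mathbb EX\le-1/U$, and $\mathbb E|X^{(i)}|^{1+1/\kappa}\le U$ for all $i$.

**Condition 3 (Resolution).** Either $X$ is integer-valued, or $X$ has a density bounded by $U$.

The *input size* $L$ is the sum of $r$, $\kappa$, and the binary lengths of $U$, $u$ and (when finite) $N$. Error parameters are taken to be reciprocals of integers.

Condition 2 is used only to truncate the steps and the horizon. Case (i) allows an infinite mean. Condition 3 is used only in Sect. 6.3.

### 2.3 An application to queues and insurance

Consider a GI/G/1 queue that starts empty, with service time $V$ and interarrival time $A$. Take $r=2$, $X^{(1)}=V$ and $X^{(2)}=-A$. Then $\psi_N(u)$ is the probability that customer $N+1$ waits longer than $u$, and $\psi_\infty(u)$ is the stationary waiting time tail [1]. No oracle for $V-A$ is needed. In the stationary case, the load enters the running time only through $\log(1/(\mathbb EA-\mathbb EV))$.

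If $V$ is instead a claim size and $A$ is the premium collected between claims, then $\psi_N(u)$ is the probability of ruin by the $N$-th claim with initial capital $u$. The function $H$ for $V$ is the limited expected value $\mathbb E\min\{V,x\}$, $x\ge 0$.

## 3 Hardness results

The dependence on $1/\epsilon$ cannot be made polylogarithmic unless $\#\mathrm P$ functions are computable in polynomial time. Indeed, take $N=1$ and $X^{(i)}$ uniform on $\{0,a_i\}$. Accuracy $2^{-r-2}$ then gives the exact number of solutions of a knapsack inequality.

The next result concerns the other two features of the model. Its proof uses the classical Lemma 5.2 below.

**Theorem 3.1.** *Consider a deterministic algorithm that approximates $\psi_N(u)$ to relative error $1/3$ whenever $r=1$ and $X$ is supported on $[-1,1]$ with density at most $1$. Let $Q\ge1$ be an integer.*

*(a) If the algorithm queries only $G$, it makes more than $Q$ queries on an instance with $N=O(Q^4)$ and $\psi_N(u)=\Omega(1)$.*

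*(b) If it queries both $G$ and $H$, it makes more than $Q$ queries on an instance with $L=O(\log (2Q))$ and $\log(1/\psi_N(u))=O(Q^3)$.*

*Proof.* Run the algorithm with $X$ uniform on $[-1,1]$, exact oracle answers, and $N,u$ as chosen below. Suppose that it makes at most $Q$ queries. Put $g=1/(Q+1)$. For some interval $I=(ig,(i+1)g)$ with $0\le i\le Q$, no query lies in $I\cup(-I)$.

(a) Let $N=1024/g^4$ and $u=2\sqrt N$. For the uniform law, $\psi_N(u)\le1/12$ by Kolmogorov's inequality, and $\psi_N(u)=\Omega(1)$ by the central limit theorem. Now spread the mass of $I$ uniformly over the right half of $I$. This does not change $G$ outside $I$. The mean becomes $g^2/8$, so $\mathbb ES_N=2u$, and Chebyshev's inequality gives $\psi_N(u)\ge3/4$. The algorithm returns the same answer on both laws, a contradiction.

(b) Spread the mass of each of $I$ and $-I$ uniformly over its middle half. Neither $G$ nor $H$ changes outside these intervals. The variance drops from $v=1/3$ to $v'=1/3-g^3/16>1/4$.

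Let $y=\lceil4g^{-3/2}\rceil$, $N=(32Cy^3)^2$ and $u=y\sqrt N$, with $C$ from Lemma 5.2. By that lemma, the two values of $\Pr(S_N>u)$ are within a factor $e^{1/2}$ of $\bar\Phi(y/\sqrt v)$ and $\bar\Phi(y/\sqrt{v'})$, respectively. We have $y^2/v'-y^2/v\ge9$, and $e^{x^2/2}\bar\Phi(x)$ is decreasing. Hence the second normal tail is at most $e^{-9/2}$ times the first.

Both laws are symmetric, so $\Pr(S_N>u)\le\psi_N(u)\le2\Pr(S_N>u)$ by Lévy's inequality. The ratio of the two ruin probabilities is therefore at most $2e^{-7/2}<1/2$, again a contradiction. Finally, $\log(1/\psi_N(u))=O(y^2)=O(Q^3)$. ∎

## 4 Constructing approximations of exceedance functions

We build an approximation set, in the sense of [13], for each marginal tail and round upward to the product grid. As in [14], the size of the output numbers must not grow when the construction is iterated.

**Proposition 4.1.** *Let $\mu$ be an accessible measure on $[-A,A]^d$, and let $t\in(0,1]$ be rational. A routine $\mathrm{Compress}(\mu,t)$ returns an explicit measure $\mu'\approx_t\mu$ on $[-A,A]^d$ with $|\mu'|\le|\mu|$. It has $O\big(\frac1{t\delta}\log\frac1{t\zeta}\big)^d$ atoms, and its numbers have $O(\log\frac A{t\delta\zeta})$ bits. The running time is polynomial in these quantities and in the time needed to evaluate $\bar\mu$.*

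*Proof.* Let $\beta=t\delta/12$, and let $\lambda$ be the largest power of two not exceeding $t\zeta/2$. For a coordinate $i$, define
$$
f(x)=\mu\{y:y_i>x\}+\lambda\in[\lambda,2].
$$
This marginal tail is a value of $\bar\mu$, with the other coordinate set to $A$ if $d=2$. Hence we can evaluate a function $\tilde f$ with $f\le\tilde f\le(1+\beta)f$.

We build a grid in $\lambda\mathbb Z$, starting with the point $x=-A-\lambda$. If $\tilde f(A)\ge\tilde f(x)/(1+\beta)$, we add $A$ and stop. Otherwise, bisection finds $x'\in\lambda\mathbb Z\cap[x,A)$ with
$$
\tilde f(x')\ge\tilde f(x)/(1+\beta)>\tilde f(x'+\lambda).
$$
This search does not require $\tilde f$ to be monotone. We add $x'$ and $x'+\lambda$, and repeat from $x=x'+\lambda$. There are $O(\beta^{-1}\log(1/\lambda))$ rounds. Consecutive grid points $g<g'$ satisfy either $g'=g+\lambda$, or $f(g)\le(1+\beta)^2f(g')$. In the latter case $f(g)-f(g')\le3\beta f(g')$.

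Let $\nu$ be the image of $\mu$ when each coordinate is rounded up to its grid. Clearly $\bar\mu\le\bar\nu$. For the other direction, fix $a$ and consider the points with $y_i\le a_i$ whose rounded $i$-th coordinate exceeds $a_i+\lambda$. Their coordinate $y_i$ lies in the unique cell $(g,g']$ containing $a_i$, and that cell is longer than $\lambda$. Their mass is therefore at most
$$
3\beta f(g')\le3\beta f(a_i)\le3\beta(\bar\mu(a)+\lambda).
$$
The last inequality holds because $\bar\mu$ measures a union. Summing over the coordinates gives $\bar\nu(a+\lambda\mathbf 1)\le(1+6\beta)(\bar\mu(a)+\lambda)$. Thus $\nu\approx_{t/2}\mu$.

Each atom of $\nu$ has mass equal to a signed sum of $2^d$ values of $\bar\mu$. We replace these masses by nonnegative dyadic lower bounds with total deficit at most $t\zeta/2$. Rules 3(a) and 1 finish the proof. ∎

**Corollary 4.2.** *Given accessible measures $\mu_1,\dots,\mu_k$, a routine $\mathrm{Convolve}$ returns an explicit measure $\mu'\approx_1\mu_1*\dots*\mu_k$ in polynomial time.*

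*Proof.* Compress each $\mu_i$ with $t=1/(2k)$. Convolve the results one at a time, compressing with the same $t$ after each step. Apply rules 1 and 2. ∎

## 5 Approximating sums with exponentially many terms

Repeated squaring with Corollary 4.2 is not sufficient, because each squaring doubles the error. We proceed differently. With $C$ the absolute constant of Lemma 5.2, set
$$
\Lambda=\Big\lceil\log_2\frac8\zeta\Big\rceil,\quad
\xi=\frac{\delta}{12\Lambda},\quad
s=\Big\lceil\frac{9C\Lambda^2}{\delta}\Big\rceil,\quad
K=\Big\lceil\frac{50s^2\Lambda}{\delta^2}\Big\rceil,\quad
\omega=\frac{\xi}{12K}. \tag{2}
$$
Both $K$ and $1/\omega$ are polynomial in $1/\delta$ and $\log(1/\zeta)$.

**Lemma 5.1.** *Let $V$ be a sum of $k\ge K$ independent copies of a r.v. that is drawn with probability $1/2$ from a law on $(-\infty,z]$, and otherwise from a law on $[z+\Delta,\infty)$, where $\Delta\ge0$. If $Z$ is independent of $V$ and $\Pr(|Z|>s\Delta)\le\zeta$, then $V+Z\approx_2V$.*

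*Proof.* We first show that, for every $a$,
$$
\Pr(V>a-s\Delta)\le e^\delta\Pr(V>a)+\zeta. \tag{3}
$$
Let $D$ be the number of high draws, and let $b_i=\Pr(D=i)=\binom ki2^{-k}$. Replacing $s$ low draws by high draws increases the sum by at least $s\Delta$. Hence, for $i+s\le k$,
$$
\Pr(V>a-s\Delta\mid D=i)\le\Pr(V>a\mid D=i+s).
$$
Put $\theta=\delta/(5s)\le1/10$. If $i+s\le(\frac12+\theta)k$, then
$$
\frac{b_i}{b_{i+s}}\le\Big(\frac{1+2\theta}{1-2\theta}\Big)^s\le e^{5\theta s}=e^\delta.
$$
Since $k\ge2\Lambda/\theta^2$, we have $s\le\theta k/2$. The remaining values of $i$ therefore exceed $(1+\theta)k/2$. By Hoeffding's inequality, their total probability is at most $e^{-\theta^2k/2}\le\zeta$. Summing over $i$ proves (3).

Now $\Pr(V+Z>a)\le\Pr(V>a-s\Delta)+\zeta$, and $\Pr(V>a+s\Delta)\le\Pr(V+Z>a)+\zeta$. Combine these inequalities with (3) at $a$ and at $a+s\Delta$, respectively. ∎

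The next lemma is a uniform form of Cramér's theorem [8]. We include a proof in Appendix A.

**Lemma 5.2.** *There is an absolute integer constant $C\ge1$ with the following property. Let $Z$ be a sum of independent centered r.v.s, each bounded by $b$ in absolute value, with $\operatorname{Var}Z=1$. If $x_0\ge1$ and $Cbx_0^3\le1$, then*
$$
\left|\ln\frac{\Pr(Z>x)}{\bar\Phi(x)}\right|\le Cbx_0^3\qquad\text{for all }x\le x_0 .
$$

Together, the two lemmas justify a Gaussian replacement with no lower bound on the variance.

**Lemma 5.3.** *Let $V$ and $\Delta$ be as in Lemma 5.1. Let $Z$ be a sum of independent centered r.v.s bounded by $\Delta$ in absolute value, and put $\tau^2=\operatorname{Var}Z$. Let $\Gamma$ be a centered Gaussian with variance in $[(1-\xi)\tau^2,(1+\xi)\tau^2]$. If $Z$ and $\Gamma$ are independent of $V$, then $V+Z\approx_4V+\Gamma$.*

*Proof.* Let $x_0=\sqrt{2\Lambda}$, so that $\bar\Phi(x_0)\le e^{-\Lambda}\le\zeta/8$.

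Suppose first that $\tau>Cx_0^3\Delta/\delta$. By Lemma 5.2, $\Pr(Z>x\tau)$ is within a factor $e^\delta$ of $\bar\Phi(x)$ for all $x\le x_0$. Also, $\Pr(\Gamma>x\tau)=\bar\Phi(cx)$ with $|\ln c|\le\xi$. The quantity $|y\bar\Phi'(y)/\bar\Phi(y)|$ is at most $1$ for $y<0$, and at most $y(1+y)$ for $y\ge0$. It is thus at most $12\Lambda$ for $y\le2x_0$. It follows that $\bar\Phi(cx)$ is within a factor $e^{12\Lambda\xi}=e^\delta$ of $\bar\Phi(x)$ for $x\le x_0$. Beyond $x_0\tau$, both tails are at most $\zeta$ by monotonicity. Hence $Z\approx_2\Gamma$, and rule 2 applies.

Suppose now that $\tau\le Cx_0^3\Delta/\delta$. Bernstein's inequality gives $\Pr(|Z|>\tau x_0+\Lambda\Delta)\le2e^{-\Lambda}\le\zeta$. Moreover, $\Pr(|\Gamma|>2\tau x_0)\le\zeta$. Both thresholds are at most $(8C\Lambda^2/\delta+\Lambda)\Delta\le s\Delta$. Lemma 5.1 gives $V+Z\approx_2V\approx_2V+\Gamma$. ∎

**Proposition 5.4.** *Suppose that Condition 1 holds and every component takes values in $[-B,B]$. For any integer $n\ge1$, a routine $\mathrm{Window}(n)$ returns a rational $m_n$ and an explicit measure $\rho_n$ such that*
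$$
\operatorname{law}(S_\ell-m_n\ell)\approx_{12r}\rho_n\qquad\text{for all integers }\ell\in[n,(1+\omega)n].
$$
*Its running time is polynomial in $r$, $1/\delta$ and $\log(nB/\zeta)$.*

*Proof.* We treat one component with error $11$. For $r$ components, we add the slopes and apply Convolve, which gives error $11r+1\le12r$.

If $n<1/\omega$, the window contains only $\ell=n$. We take $m_n=0$ and apply Convolve to $n$ copies of the step law. From now on assume $n\ge1/\omega$, and put $p=K/n\le\xi/12$.

*Splitting the step.* Write $X=F^{-1}(\Theta)$, where $F^{-1}$ is the quantile function and $\Theta$ is uniform on $(0,1)$. Call the step *low* if $\Theta<p$, *high* if $\Theta>1-p$, and *inner* otherwise. The tails of the low, inner and high conditional laws are
$$
\frac{(G-1+p)^+}{p},\qquad\frac{(G-p)^+-(G-1+p)^+}{1-2p},\qquad\frac{\min\{G,p\}}{p}.
$$
All three laws are therefore accessible. The inner law is supported on $[F^{-1}(p),F^{-1}(1-p)]$. The low law lies at or below this interval, and the high law at or above it. Let $\Delta$ be the length of the interval; the algorithm does not need to know it. Let $Y$ have the inner law, with mean $m$ and variance $v$.

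*Computing the mean.* We have $m=-B+\int_{-B}^B\Pr(Y>x)\,dx$. Since $G$ is nonincreasing, for $c\in\{p,1-p\}$,
$$
\int_{-B}^B(G(x)-c)^+dx=\max_{|x|\le B}\big\{H(x)-H(-B)-c(x+B)\big\}.
$$
Bisect on the sign of $G-c$, with evaluation error and final interval length at most $\lambda$. This finds a point whose objective value is within $O((B+1)\lambda)$ of the maximum. We can thus compute, in polynomial time, a rational $m_n$ with $|m_n-m|\le\zeta^2/(2n)$.

*Computing the variance.* Round $|Y-m_n|$ upward to a geometric grid that starts at $\zeta^2/(2n)$ and has ratio $1+\xi/10$. A value on the grid may be sent to itself or to the next point. The second moment after rounding is then a linear combination of polynomially many values of the tail of $Y$. It lies between $v$ and $(1+\xi/10)^2(v+(m-m_n)^2)+\zeta^4/(4n^2)$. Evaluating it from above gives a rational $\tilde v$ with
$$
v\le\tilde v\le(1+\xi/4)v+\zeta^3/n .
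$$
For the analysis, put $v_1=\min\{\tilde v,(1+\xi/4)v\}$.

*Counting the outer steps.* Fix $\ell$ in the window. Let $b_\ell(k)=\binom\ell k(2p)^k(1-2p)^{\ell-k}$ be the probability that exactly $k$ of the $\ell$ steps are low or high. The mean of this binomial law lies in $[2K,2.1K]$. By Chernoff's bounds, its mass outside $[K,3K]$ is at most $2e^{-K/6}\le\zeta$. For $k\in[K,3K]$, we have $k\le n\xi/4$, and
$$
\frac{b_\ell(k)}{b_n(k)}=(1-2p)^{\ell-n}\prod_{i=0}^{k-1}\Big(1+\frac{\ell-n}{n-i}\Big)\in[e^{-4K\omega},e^{6K\omega}]\subseteq[e^{-\delta},e^\delta]. \tag{4}
$$
For these $k$ we also have $|(\ell-k)/n-1|\le\xi/4$. Consequently,
$$
(1-\xi)(\ell-k)v\le nv_1\le(1+\xi)(\ell-k)v. \tag{5}
$$

*The approximation.* Given $k$, the r.v. $S_\ell-m_n\ell$ is distributed as
$$
V_k+Z_{\ell-k}+(\ell-k)(m-m_n).
$$
Here $V_k$ is a sum of $k$ outer steps, each shifted by $-m_n$, and $Z_{\ell-k}$ is an independent sum of $\ell-k$ copies of $Y-m$. We modify this mixture over $k$ as follows, using rule 2 throughout.

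| Modification | Error | Reason |
|---|---|---|
| Drop the term $(\ell-k)(m-m_n)$ | 1 | rule 3(c) |
| Keep only $k\in[K,3K]$ | 1 | rule 3(a) |
| Replace $Z_{\ell-k}$ by a centered Gaussian of variance $nv_1$ | 4 | Lemma 5.3 and (5) |
| Raise the variance to $n\tilde v$, an increase of at most $\zeta^3$ | 1 | Chebyshev, rule 3(c) |
| Clip the Gaussian at $\pm\lceil 2\Lambda(n\tilde v+1)\rceil$ | 1 | rule 3(c) |
| Replace $b_\ell(k)$ by $b_n(k)$ | 1 | (4), rule 3(b) |
| Apply Convolve to the $k+1$ summands, for each $k$ | 1 | Corollary 4.2 |
| Round the weights down, losing at most $\zeta$ in total | 1 | rule 3(a) |

The result $\rho_n$ is explicit and does not depend on $\ell$. The errors add up to $11$. To obtain the weights, we compute $\binom nk(2p)^k$ exactly and $(1-2p)^{n-k}$ by repeated squaring with polynomially many bits. All steps take polynomial time. ∎

## 6 The approximation scheme

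### 6.1 Singling out a long part

Let $N$ be finite, and fix $\epsilon,\eta\in(0,1)$. In each term of (1), mark part $i$ with probability $\ell_i/N$, and call the marked part $\ell_0$. By symmetry,
$$
\psi_N(u)=\frac1N\sum_{j\ge0}\frac1{j!}\sum_{\substack{\ell_0,\dots,\ell_j\ge1\\ \ell_0+\dots+\ell_j=N}}\frac{\Pr\big(S_{\ell_0}^++\dots+S_{\ell_j}^+>u\big)}{\ell_1\cdots\ell_j}. \tag{6}
$$
Define
$$
J=\Big\lceil\log_2\frac{8(N+1)}\eta\Big\rceil,\quad
\gamma=\frac\epsilon{4J},\quad
q=1+\Big\lfloor\frac{\omega\gamma N}{2J}\Big\rfloor,\quad
c^*=\Big\lfloor\frac{(1-\gamma/2)N}{q}\Big\rfloor. \tag{7}
$$
Note that $c^*\le2J/(\omega\gamma)$ and $c^*<N$. The *class* of a length $\ell$ is $\lceil\ell/q\rceil$. The class of a tuple $(\ell_1,\dots,\ell_j)$ is the sum of the classes of its entries. Put $n_c=N-qc$.

Let $\psi^\circ(u)$ be the part of (6) in which $j\le J$ and $(\ell_1,\dots,\ell_j)$ has class at most $c^*$.

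**Lemma 6.1.** *If $(\ell_1,\dots,\ell_j)$ has class $c\le c^*$ and $j\le J$, then $\ell_0=N-\sum_{i\ge1}\ell_i$ satisfies $1\le n_c\le\ell_0\le(1+\omega)n_c$. Moreover, for all $u$,*
$$
(1-\epsilon/4)\,\psi_N(u)-\eta/8\le\psi^\circ(u)\le\psi_N(u).
$$

*Proof.* For any tuple of class $c$ with $j\le J$,
$$
n_c\le\ell_0\le n_c+J(q-1)\le n_c+\omega\gamma N/2 .
$$
The condition $c\le c^*$ is equivalent to $n_c\ge\gamma N/2$. This proves the first claim. It also shows that every term of (6) with $j\le J$ and $\ell_0\ge\gamma N$ is retained. Hence a term of (1) with at most $J$ parts loses at most a fraction $J\gamma=\epsilon/4$ of its weight.

It remains to bound the terms of (1) with more than $J$ parts. If each weight $1/(j!\,\ell_1\cdots\ell_j)$ is multiplied by $2^j$, the total is the coefficient of $z^N$ in $\exp(2\sum_{\ell\ge1}z^\ell/\ell)=(1-z)^{-2}$, namely $N+1$. These terms therefore have total weight at most $(N+1)2^{-J}\le\eta/8$. ∎

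Fix a class $c\le c^*$, and let $m=m_{n_c}$ be the slope from Proposition 5.4. For a tuple of class $c$, define
$$
Y=\sum_{i=1}^jS_{\ell_i}^+,\qquad Y'=\sum_{i=1}^j(S_{\ell_i}^+-m\ell_i).
$$
Since the lengths sum to $N$, we have the exact identity
$$
\sum_{i=0}^jS_{\ell_i}^+=\max\big\{Y,\ Y'+mN+(S_{\ell_0}-m\ell_0)\big\}. \tag{8}
$$
By Lemma 6.1, one measure $\rho_{n_c}$ approximates the law of $S_{\ell_0}-m\ell_0$ for all tuples of this class. It therefore suffices to sum the laws of $(Y,Y')$ over those tuples.

Let $W=1+\lceil\log_2N\rceil$, so that $\sum_{\ell\le N}1/\ell\le W$. For $1\le b\le c$, define the planar measure
$$
\nu_b=\sum_{\ell:\,\lceil\ell/q\rceil=b}\frac1{W\ell}\operatorname{law}(S_\ell^+,\,S_\ell^+-m\ell).
$$
Let $T_{0,0}$ be the unit mass at the origin, let $T_{0,a}=0$ for $a>0$, and set
$$
T_{j,a}=\sum_{b=1}^aT_{j-1,a-b}*\nu_b\qquad(1\le j\le J,\ 0\le a\le c). \tag{9}
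$$
Then $T_{j,c}$ is the sum of the laws of $(Y,Y')$ over all $j$-tuples of class $c$, with weights $\prod_i(W\ell_i)^{-1}$. We have $\sum_b|\nu_b|\le1$, and hence $\sum_a|T_{j,a}|\le1$.

### 6.2 The algorithm

> **Algorithm 1: ApxRuin$(N,u,\epsilon,\eta,h)$, for finite $N$**
>
> 1. Clip every component to $[-B,B]$, where $B=\lceil4rNU/\eta\rceil^\kappa$.
> 2. With $J$ as in (7), set $t=15r(J+1)$, $\delta=\epsilon/(4t)$ and $\zeta=\eta h/(64tN^2)$. Compute the other parameters in (2) and (7).
> 3. For $c=0,\dots,c^*$:
>    - (a) Set $(m,\rho)\leftarrow\mathrm{Window}(n_c)$. Let $\pi_c$ be the image of $\rho$ under $y\mapsto(0,y+mN)$.
>    - (b) For $b=1,\dots,c$, compute an explicit approximation $\hat\nu_b$ of $\nu_b$, as described below.
>    - (c) Set $\hat T_{0,a}=T_{0,a}$. For $1\le j\le J$ and $0\le a\le c$, set $\hat T_{j,a}\leftarrow\mathrm{Compress}\big(\sum_{b=1}^a\hat T_{j-1,a-b}*\hat\nu_b,\,1\big)$.
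>    - (d) For $0\le j\le J$, set $\hat F_{j,c}\leftarrow\hat T_{j,c}*\pi_c$.
> 4. Return $\displaystyle\hat\psi=\sum_{c=0}^{c^*}\sum_{j=0}^J\frac{W^j}{j!\,N}\,\overline{\hat F_{j,c}}\,\big(u+\tfrac h2,\,u+\tfrac h2\big)$.

**Theorem 6.2.** *Suppose that Conditions 1 and 2 hold. Given a rational $u\ge0$ and $\epsilon,\eta,h\in(0,1)$, one can deterministically compute $\hat\psi$ with*
$$
(1-\epsilon)\,\psi_N(u+h)-\eta\le\hat\psi\le(1+\epsilon)\,\psi_N(u)+\eta,
$$
*in time polynomial in $L$, $1/\epsilon$, $\log(1/\eta)$ and $\log(1/h)$.*

*Proof.* We first show that, for finite $N$, Algorithm 1 satisfies the bounds with $\eta/2$ in place of $\eta$.

*Clipping.* By Markov's inequality, the probability that any of the $rN$ component draws is clipped is at most $\eta/4$. Clipping preserves Condition 1, since it changes $G$ only outside $[-B,B)$. Below, all measures and $\psi^\circ$ refer to the clipped walk.

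*Step 3(b).* Partition the lengths of class $b$ greedily into integer intervals $[n,n']$ with $n'\le(1+\omega)n$. There are $O(1+\omega^{-1}\log N)$ intervals. On each one, replace the weight $1/(W\ell)$ by $1/(Wn')$, and replace the law of $S_\ell$ by $\rho_n$ translated by $m_n\ell$. Call the resulting measure $\tilde\nu_b$. Proposition 5.4 and rules 1–4 give $\tilde\nu_b\approx_{12r+1}\nu_b$. Also, $|\tilde\nu_b|\le|\nu_b|$.

The measure $\tilde\nu_b$ may have exponentially many atoms, but it is accessible. Indeed, an atom $y$ of $\rho_n$ and a length $\ell\in[n,n']$ fail to contribute to the exceedance function at $(a_1,a_2)$ exactly when
$$
\max\{0,\,m_n\ell+y\}\le\min\{a_1,\,a_2+m\ell\}.
$$
These are four linear inequalities in $\ell$. Their integer solutions form an interval, which we count exactly. We set $\hat\nu_b=\mathrm{Compress}(\tilde\nu_b,1)$. Then $\hat\nu_b\approx_{12r+2}\nu_b$ and $\sum_b|\hat\nu_b|\le1$.

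*Step 3(c).* We claim that $\hat T_{j,a}\approx_{15rj}T_{j,a}$. This is clear for $j=0$. For the induction step, rule 2 applies twice, because $\sum_b|\hat\nu_b|\le1$ and $\sum_b|T_{j-1,a-b}|\le1$:
$$
\sum_b\hat T_{j-1,a-b}*\hat\nu_b\ \approx_{15r(j-1)}\ \sum_bT_{j-1,a-b}*\hat\nu_b\ \approx_{12r+2}\ T_{j,a}.
$$
Compression adds $1$, and $12r+3\le15r$.

*Steps 3(d) and 4.* Let $F_{j,c}$ be the sum, over the $j$-tuples of class $c$ and with weights $\prod_i(W\ell_i)^{-1}$, of the laws of the pair inside the maximum in (8). By (6) and (8),
$$
\psi^\circ(x)=\sum_{c=0}^{c^*}\sum_{j=0}^J\frac{W^j}{j!\,N}\,\bar F_{j,c}(x,x)\qquad\text{for all }x.
$$
Lemma 6.1, Proposition 5.4 and rules 2 and 4 give $F_{j,c}\approx_{12r}T_{j,c}*\pi_c$. Therefore $F_{j,c}\approx_t\hat F_{j,c}$.

The coefficients $W^j/(j!N)$ sum to at most $(c^*+1)e^W/N\le8N^2$. Our parameters satisfy $t\delta=\epsilon/4$, $t\zeta\le h/2$ and $8N^2t\zeta\le\eta/8$. Summing the inequalities of Definition 2.1 yields
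$$
\hat\psi\le e^{\epsilon/4}\big(\psi^\circ(u)+\eta/8\big),\qquad
\psi^\circ(u+h)\le e^{\epsilon/4}\big(\hat\psi+\eta/8\big).
$$
We apply Lemma 6.1 and add the clipping error $\eta/4$. For the original walk, this gives
$$
(1-\epsilon/4)^2\,\psi_N(u+h)-\eta/2\le\hat\psi\le e^{\epsilon/4}\big(\psi_N(u)+3\eta/8\big),
$$
which implies the claimed bounds with $\eta/2$.

*Running time.* The quantities $\log B$, $J$, $1/\delta$, $\log(1/\zeta)$, $1/\omega$ and $c^*$ are polynomially bounded. There are thus polynomially many calls to Window and Compress. Every measure computed is supported in a box whose side has polynomially many bits. By Proposition 4.1, each $\hat T_{j,a}$ has polynomially many atoms of polynomial bit length. The total time is polynomial.

*Infinite horizon.* Let $\alpha=1+1/\kappa\in(1,2]$. Minkowski's inequality gives $\mathbb E|X-\mathbb EX|^\alpha\le4r^2U$. The von Bahr–Esseen inequality [5] states that $\mathbb E|\sum_iZ_i|^\alpha\le2\sum_i\mathbb E|Z_i|^\alpha$ for independent centered r.v.s and $1\le\alpha\le2$. With Doob's inequality and $\mathbb EX\le-1/U$, it gives
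$$
\Pr\Big(\max_{k<n\le2k}S_n>0\Big)\le\Pr\Big(\max_{n\le2k}|S_n-n\mathbb EX|\ge\frac kU\Big)\le16r^2U^3k^{-1/\kappa}.
$$
Let $N_0=\lceil64\kappa r^2U^3/\eta\rceil^\kappa$. We sum over $k=2^iN_0$, $i\ge0$, and use $1-2^{-1/\kappa}\ge1/(2\kappa)$ to obtain
$$
\Pr\Big(\sup_{n>N_0}S_n>0\Big)\le\eta/2. \tag{10}
$$
Hence $0\le\psi_\infty(x)-\psi_{N_0}(x)\le\eta/2$ for all $x\ge0$. The number $\log N_0$ is polynomially bounded, and the moment bound in Condition 2(ii) implies the one in Condition 2(i). Running Algorithm 1 with horizon $N_0$ completes the proof. ∎

### 6.3 Purely relative error

*Proof of Theorem 1.2.* Write $\psi=\psi_N(u)$. For each $\eta$, we first choose $h$ so that $\psi_N(u+h)\ge\psi-\eta$.

If $X$ is integer-valued, we replace $u$ by $\lfloor u\rfloor$ and take $h=1/2$. If $X$ has density at most $U$, then so does every $S_n$ with $n\ge1$. For finite $N$, the maximum lies in $(u,u+h]$ with probability at most $NUh$, and we take $h=\eta/(2NU)$. For $N=\infty$, we use the same choice with $N_0$ in place of $N$, together with (10).

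Theorem 6.2, applied with $\epsilon/4$, now gives
$$
|\hat\psi-\psi|\le\epsilon\psi/4+2\eta .
$$
We run it for $\eta=2^{-1},2^{-2},\dots$ and stop as soon as $\hat\psi\ge16\eta/\epsilon$. At that point $2\eta\le\frac\epsilon8(\frac54\psi+2\eta)$. This implies $2\eta\le\epsilon\psi/4$, so the answer has the required accuracy.

If $\eta\le\epsilon\psi/32$, then $\hat\psi\ge\psi/2\ge16\eta/\epsilon$. The procedure therefore stops after $O(1+\log\frac1{\epsilon\psi})$ rounds, each of polynomial cost. ∎

## 7 Concluding remarks

The ruin probability of a random walk can be approximated deterministically, with relative error, without knowing which asymptotic regime applies. Algorithm 1 uses $u$ only in its last line, so one run serves all levels. The degree of the polynomial is large: already $1/\omega$ is of order $\Lambda^6/\delta^5$. We have not optimized it, and we do not claim that the scheme is practical as stated.

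Two questions remain open. The first is whether the dependence on $\log(1/\psi)$ can be removed when $X$ is given by an explicit list of atoms, a case to which Theorem 3.1 does not apply. The second is whether the result extends to Markov-modulated walks and multi-server queues, where identity (1) is unavailable.

## References

[1] S. Asmussen and H. Albrecher, *Ruin Probabilities*, 2nd ed., World Scientific, 2010.

[2] S. Asmussen, K. Binswanger and B. Højgaard, Rare events simulation for heavy-tailed distributions, *Bernoulli* 6 (2000).

[3] S. Asmussen and D. P. Kroese, Improved algorithms for rare event simulation with heavy tails, *Adv. Appl. Probab.* 38 (2006).

[4] S. Asmussen and J. Rosiński, Approximations of small jumps of Lévy processes with a view towards simulation, *J. Appl. Probab.* 38 (2001).

[5] B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, *Ann. Math. Statist.* 36 (1965).

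[6] J. Blanchet and P. Glynn, Efficient rare-event simulation for the maximum of heavy-tailed random walks, *Ann. Appl. Probab.* 18 (2008).

[7] L. Chen, B. Ma, Y. Mao and G. Zhang, Approximately counting knapsack solutions in almost linear time, arXiv:2611.41067.

[8] H. Cramér, Sur un nouveau théorème-limite de la théorie des probabilités, *Actualités Sci. Indust.* 736 (1938).

[9] D. Denisov and J. Kugler, Heavy traffic and heavy tails for the maximum of a random walk, arXiv:1403.7325.

[10] J. González Cázares and A. Mijatović, Simulation of the drawdown and its duration in Lévy models via stick-breaking Gaussian approximation, *Finance Stoch.* 26 (2022).

[11] J. González Cázares, A. Mijatović and G. Uribe Bravo, Geometrically convergent simulation of the extrema of Lévy processes, *Math. Oper. Res.* 47 (2022).

[12] P. Gopalan, A. Klivans, R. Meka, D. Štefankovič, S. Vempala and E. Vigoda, An FPTAS for #Knapsack and related counting problems, FOCS 2011.

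[13] N. Halman, D. Klabjan, M. Mostagir, J. Orlin and D. Simchi-Levi, A fully polynomial-time approximation scheme for single-item stochastic inventory control with discrete demand, *Math. Oper. Res.* 34 (2009).

[14] N. Halman and G. Nannicini, Toward breaking the curse of dimensionality: an FPTAS for stochastic dynamic programs with multidimensional actions and scalar states, arXiv:1811.11680.

[15] C. Jin, J. Park and B. Saha, Faster deterministic approximation for counting knapsack, arXiv:2610.14595.

[16] A. N. Kolmogorov, Two uniform limit theorems for sums of independent random variables, *Theory Probab. Appl.* 1 (1956).

[17] J. Li and T. Shi, A fully polynomial-time approximation scheme for approximating a sum of random variables, *Oper. Res. Lett.* 42 (2014).

[18] K. R. A. Murthy, S. Juneja and J. Blanchet, State-independent importance sampling for random walks with regularly varying increments, *Stoch. Syst.* 4 (2014).

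[19] D. Siegmund, Importance sampling in the Monte Carlo study of sequential tests, *Ann. Statist.* 4 (1976).

[20] F. Spitzer, A combinatorial lemma and its application to probability theory, *Trans. Amer. Math. Soc.* 82 (1956).

[21] X. Wang and C.-H. Rhee, Strongly efficient rare-event simulation for regularly varying Lévy processes with infinite activities, arXiv:2309.13820.

## Appendix A: Proof of Lemma 5.2

All implied constants below are absolute. By taking $C$ large, we may assume that $bx_0^3$ is smaller than any fixed constant. For $x<0$, the claim follows from the Berry–Esseen bound $|\Pr(Z>x)-\bar\Phi(x)|=O(b)$ and from $\bar\Phi(x)\ge1/2$.

Let $0\le x\le x_0$. Put $k(z)=\ln\mathbb Ee^{zZ}$, and let $\Pr_z$ be the law with density $e^{zZ-k(z)}$ with respect to $\Pr$. Under $\Pr_z$, the summands remain independent, and each differs from its mean by at most $2b$. Their third absolute central moments therefore sum to at most $2bk''(z)$. In particular, $|k'''|\le2bk''$. Integrating from $k(0)=k'(0)=0$ and $k''(0)=1$ gives
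$$
k''(x)=1+O(bx_0),\qquad k'(x)=x+O(bx_0^2),\qquad k(x)=x^2/2+O(bx_0^3).
$$
By the Berry–Esseen theorem, the distribution function of $Z-x$ under $\Pr_x$ is uniformly within $O(bx_0^2)$ of the standard normal one.

Let $f(y)=e^{-xy}$ for $y>0$, and $f(y)=0$ otherwise. This function has total variation at most $2$, and its standard normal expectation is $e^{x^2/2}\bar\Phi(x)=\Omega(1/x_0)$. Hence
$$
\Pr(Z>x)=e^{k(x)-x^2}\,\mathbb E_xf(Z-x)
=e^{k(x)-x^2}\Big(e^{x^2/2}\bar\Phi(x)+O(bx_0^2)\Big)
=\bar\Phi(x)\,e^{O(bx_0^3)}.\qquad∎
$$
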